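\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\ff}{\mathbf f}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Intermediate disorder by second moments]{A second-moment proof of
intermediate disorder for polymers with space-time correlations}
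\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Parekh: in the intermediate disorder
regime, a $(1+1)$-dimensional directed polymer in a bounded environment with
finite-range dependence in space and time converges to the multiplicative
stochastic heat equation with a shear. One elementary estimate on the Laplace
transform of the environment replaces the cumulant expansion. The limit is
identified from the second moment of the partition function and its correlation
with exponentials of the noise, so no characterization theorem for the limiting
flow is needed. The proof also gives joint convergence with the environment.
\end{abstract}

\maketitle

\section{Introduction}

The partition function of a directed polymer is the average, over random walk
paths, of the exponential of the random weights collected along the path. For
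IID weights in one space dimension, Alberts, Khanin and Quastel \cite{AKQ} showed
that paths of length $N$ at inverse temperature $N^{-1/4}$ lead to the
multiplicative stochastic heat equation.

If the weights are correlated in time, the orthogonal expansion used in
\cite{AKQ} is no longer available, and the limit can acquire a transport term.
Hairer and Shen \cite{HS} treated a continuum model of this kind by regularity
structures. Parekh \cite{Par} proved the corresponding theorem for lattice
polymers by computing the limits of all moments. Our purpose is to prove
Parekh's theorem in a shorter and more elementary way.

Let $\omega=\{\omega_{t,x}\}_{(t,x)\in\Z^2}$ be a random field, called
\textbf{the environment}. Independently of $\omega$, let $R(u)=X_1+\dots+X_u$ be
a random walk on $\Z$ with bounded IID jumps of mean $0$ and variance $1$. The
walk is \textit{aperiodic}, meaning that its jump law is not carried by a coset
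of a proper subgroup of $\Z$. We write $\E$ for expectation over the environment
(or over the limiting noise) and $\bE$ for expectation over paths.

\begin{ass}\label{ass}
The field $\omega$ is centered, uniformly bounded, and stationary under
translations of $\Z^2$. There is an integer $M\ge1$ such that the restrictions of
$\omega$ to any two sets at distance greater than $M$ are independent.
\end{ass}

We measure distance in the sup norm, which only affects the value of $M$. For
integers $s\le t$ and $x,y$, the \textbf{partition function} is
\begin{equation}\label{zn}
Z^N_{s,t}(x,y):=\bE\Big[e^{N^{-1/4}\sum_{u=0}^{t-s}\omega_{t-u,\,y+R(u)}}\,
\ind_{\{y+R(t-s)=x\}}\Big].
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{Par}}]\label{mr}
Under Assumption \ref{ass}, take $\sigma,c_N,v$ as in \eqref{constants} below,
and set
\[
\mathcal Z^N_{s,t}(x,y):=N^{1/2}e^{-c_N(t-s)}Z^N_{Ns,Nt}(N^{1/2}x,N^{1/2}y)
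\]
for $s,t\in N^{-1}\Z$ and $x,y\in N^{-1/2}\Z$. Let $\xi$ be a space-time white
noise, and let $(t,y)\mapsto U_{s,t}(x,y)$ be the It\^o solution of
\begin{equation}\label{she}\tag{SHE}
\partial_tU=\tfrac12\partial_y^2U+v\,\partial_yU+\sigma U\xi
\end{equation}
that equals $\delta_x$ at time $s$. For $1\le j\le m$, let $f_j\in C_c(\R^2)$,
and let $s_j^N<t_j^N$ be points of $N^{-1}\Z$ converging to $s_j$ and $t_j$. Then
\begin{equation}\label{integrated}
\bigg(N^{-1}\!\!\sum_{x,y\in N^{-1/2}\Z}\!\!f_j(x,y)\,
\mathcal Z^N_{s^N_j,t^N_j}(x,y)\bigg)_{j\le m}
\stackrel{(d)}{\longrightarrow}
\bigg(\int_{\R^2}f_j(x,y)\,U_{s_j,t_j}(x,y)\,dx\,dy\bigg)_{j\le m}.
\end{equation}
\end{thm}

The same argument gives the fixed-endpoint statement \cite[(1.2)]{Par}. If
$\varphi_j\in C_c(\R)$ and $y_j^N\in N^{-1/2}\Z$ converges to $y_j$, then
\begin{equation}\label{endp}
\bigg(N^{-1/2}\!\!\sum_{x\in N^{-1/2}\Z}\!\!\varphi_j(x)\,
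\mathcal Z^N_{s^N_j,t^N_j}(x,y^N_j)\bigg)_{j\le m}
\stackrel{(d)}{\longrightarrow}
\bigg(\int_{\R}\varphi_j(x)\,U_{s_j,t_j}(x,y_j)\,dx\bigg)_{j\le m}.
\end{equation}
It also shows that \eqref{integrated} and \eqref{endp} hold jointly with each
other and with
\begin{equation}\label{noise}
N^{-3/4}\sum_{(t,x)\in\Z^2}g(N^{-1}t,N^{-1/2}x)\,\omega_{t,x}
\stackrel{(d)}{\longrightarrow}\sigma\,\xi(g),
\end{equation}
for any finite collection of $g\in C_c(\R^2)$.

To give the constants, let $\ff(t,x):=\E[\omega_{0,0}\omega_{t,x}]$, which
vanishes unless $|t|,|x|\le M$. Then
\begin{equation}\label{constants}
\sigma^2:=\sum_{t,x\in\Z}\ff(t,x),\qquad
c_N:=\log\sum_{x\in\Z}\E\big[Z^N_{0,N}(x,0)\big],\qquad
v:=\sum_{k=1}^M\bE\big[R(k)\,\ff(-k,R(k))\big].
\end{equation}
The first sum is nonnegative, since it is a limit of variances (Proposition
\ref{moments}(1)), and we take $\sigma\ge0$.

Our $\sigma$ and $c_N$ are those of \cite{Par}. The expression for the shear
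displayed in \cite[(1.5)]{Par} reduces to ours with $\ff(k,\cdot)$ in place of
$\ff(-k,\cdot)$. The minus sign is needed because the walk in \eqref{zn} runs
backward in time. For example, let $\omega_{t,x}=\zeta_{t,x}+\zeta_{t-1,x-1}$ with
$\zeta$ a field of IID signs. A jump of $-1$ collects the same $\zeta$ twice and
is favored, and indeed $v=-\bP(X_1=-1)$. The theorem in \cite{Par} asserts only
that suitable constants exist, so its statement is unaffected.

\subsection{Earlier approaches and context}

Hairer and Shen \cite{HS} work on the circle, with non-Gaussian noise, and obtain
convergence in a H\"older topology. Gu and Tsai \cite{GT} give a probabilistic
proof on the line for mollified Gaussian noise, using the Feynman--Kac and
Clark--Ocone formulas. Both results include joint convergence with the noise.
Neither covers the lattice model above.

The closest work is \cite{Par}, which contains the only earlier proof of Theorem
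\ref{mr} known to us. There, each moment is expanded in cumulants. Orders two,
three and four are analyzed individually, with a cancellation between orders two
and four, and the remaining orders are controlled by a combinatorial bound of
F\'eray, M\'eliot and Nikeghbali \cite{FMN}. A joint limit theorem involving
Brownian local times then gives the limits of the moments. Finally, limit points
are shown to satisfy the axioms of a characterization of \eqref{she} by its
moments \cite{Par2}, modeled on work of Tsai \cite{Tsai}. This route has since
been used in two dimensions, for flows with independent time increments
\cite{DHP}.

From \cite{Par} we keep the observation that the interaction of a path with
itself produces the shear, while the interaction between two paths produces the
noise. We do not use any of the ingredients listed in the previous paragraph.
Apart from textbook facts about weak convergence, our inputs are Donsker's
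theorem, the bounded differences inequality, and the Wiener chaos expansion. Like
\cite{Par}, we do not prove tightness in a space of continuous functions. We also
do not derive the expansion of $c_N$ in powers of $N^{1/4}$ given there, since the
theorem does not require it.

\subsection{Method of proof}

For a weighted sum of the $\omega_{t,x}$, consider the difference between its
log-Laplace transform and half its variance. Along a polymer path this
non-Gaussian correction can be as large as $N^{1/4}$, but there is no need to
compute it. Lemma \ref{key} shows that each site changes it by $O(N^{-3/4})$.
Only $O(N^{1/2})$ sites are involved in encounters between two paths, so the
correction does not affect their interaction. For one path, it is a function of
$O(N)$ independent jumps, each of influence $O(N^{-3/4})$. It therefore
concentrates at a constant, which is absorbed by $c_N$.

To identify the limit we use a Hilbert space argument. A sequence converges in
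norm if its inner products with a total set converge and its norm is
asymptotically no larger than that of the limit. We take exponentials of the
noise as the total set.

Both devices have precedents. The proof of Lemma \ref{key} is Stein's
decomposition into two neighborhoods \cite{Ste}, applied to a generating function
in the manner of Tikhomirov \cite{Tik}; see also Heinrich \cite{Hei}. Testing
against exponentials is the $S$-transform of white noise analysis. Our use of it
follows the approach of Shamov \cite{Sha} to Gaussian multiplicative chaos, which
Quastel, Ram\'irez and Vir\'ag \cite{QRV} applied to polymers in Gaussian noise.
Comparison of approximations in $L^2$ is also central to \cite{Ber,GT}.

\medskip\noindent\textbf{Outline.} Section 2 proves the estimate on the
environment and the one property of $c_N$ that we need. Section 3 computes the
two relevant moments for the polymer and for \eqref{she}. Section 4 contains the
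random walk estimates, and Section 5 completes the proof.

Throughout, $\lambda:=N^{-1/4}$ and $N$ is large. The constants in $C$ and
$O(\cdot)$ are deterministic and do not depend on $N$ or on the paths.

\section{Renormalization coefficient and a second-order expansion}

\begin{defn}
For finitely supported $h:\Z^2\to\R$, let
\[
\omega(h):=\sum_zh(z)\,\omega_z,\qquad
\Lambda(h):=\log\E e^{\omega(h)},\qquad
\Delta(h):=\Lambda(h)-\tfrac12\Var\omega(h).
\]
\end{defn}

Both $\Lambda$ and $\Delta$ are invariant under translations of $h$. Both are
additive over functions whose supports are at distance greater than $M$.

\begin{lem}\label{key}
If $\|g\|_\infty,\|h\|_\infty\le\delta\le1$, then
\[
|\Delta(h)-\Delta(g)|\le C\delta^2\|h-g\|_1 .
\]
In particular $|\Delta(h)|\le C\delta^2\|h\|_1$. Stationarity is not needed here,
and $C$ depends only on $M$ and the bound on $|\omega|$.
\end{lem}

\begin{proof}
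By integrating along the segment from $g$ to $h$, it suffices to show that
\[
\frac{\partial\Delta}{\partial h(z)}
=\frac{\E[\omega_ze^{\omega(h)}]}{\E e^{\omega(h)}}-\E[\omega_z\,\omega(h)]
\]
is $O(\delta^2)$ whenever $\|h\|_\infty\le\delta$. Write
$\omega(h)=H_1+H_2+H_3$, where the three terms collect the sites whose distance
from $z$ lies in $[0,M]$, $(M,2M]$ and $(2M,\infty)$. Then $|H_1|+|H_2|\le
C\delta$. The centered variable $\omega_z$ is independent of $H_2+H_3$, and
$\omega_zH_1$ is independent of $H_3$. Hence
\[
\E[\omega_ze^{\omega(h)}]
=\E\big[\omega_z(e^{H_1}-1)e^{H_2}e^{H_3}\big]
=\big(\E[\omega_zH_1]+O(\delta^2)\big)\,\E e^{H_3}.
\]
Since $\E e^{\omega(h)}=e^{O(\delta)}\E e^{H_3}$ and
$\E[\omega_zH_1]=\E[\omega_z\,\omega(h)]=O(\delta)$, the claim follows.
\end{proof}

\begin{cor}\label{inter}
Let $\|g\|_\infty,\|h\|_\infty\le\delta\le\frac12$, and let $g^{\rm near}$ be the
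restriction of $g$ to the sites within distance $M$ of the support of $h$. Then
\[
\Lambda(h+g)=\Lambda(h)+\Lambda(g)+\Cov(\omega(h),\omega(g))
+O\big(\delta^2\|g^{\rm near}\|_1\big).
\]
\end{cor}

\begin{proof}
The quantity $\Delta(h+g)-\Delta(h)-\Delta(g)$ vanishes when $g$ is replaced by
$g-g^{\rm near}$. By Lemma \ref{key}, this replacement changes it by
$O(\delta^2\|g^{\rm near}\|_1)$.
\end{proof}

Let $h_{[i,j]}$ equal $\lambda$ at the sites $(-u,R(u))$ with $i\le u\le j$, and
zero elsewhere. By translation invariance, $\Lambda(h_{[i,j]})$ and
$\Delta(h_{[i,j]})$ are functions of $X_{i+1},\dots,X_j$ alone. Put
$c(n):=\log\bE e^{\Lambda(h_{[0,n]})}$, so that $c(N)=c_N$.

\begin{lem}\label{linear}
For all $n\ge1$ we have $|c(n)-c_Nn/N|\le C\lambda(1+n/N)$.
\end{lem}

\begin{proof}
Since $\omega$ is bounded, adding or deleting one site of a path changes
$\Lambda$ by $O(\lambda)$. Delete the $M$ sites following time $m$, use
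additivity, and then add $M+1$ sites back to the second piece. This gives
\[
\Lambda(h_{[0,m+n]})=\Lambda(h_{[0,m]})+\Lambda(h_{[m,m+n]})+O(\lambda).
\]
The two terms on the right are independent, so
$c(m+n)=c(m)+c(n)+O(\lambda)$. Thus $c(nN)$ equals both $Nc(n)+O(N\lambda)$ and
$nc(N)+O(n\lambda)$. Divide by $N$.
\end{proof}

\section{Calculating two moments}

We treat \eqref{integrated} and \eqref{endp} together. Fix a bounded continuous
$f:\R^2\to\R$, times $s_N<t_N$ in $N^{-1}\Z$ converging to $s\le t$, and
probability measures $\mu_N$ on $N^{-1/2}\Z$ converging weakly to $\mu$. Define
\begin{equation}\label{obs}
A_N:=N^{-1/2}\sum_{x,y}f(x,y)\,\mathcal Z^N_{s_N,t_N}(x,y)\,\mu_N(y),\qquad
A:=\iint f(x,y)\,U_{s,t}(x,y)\,dx\,\mu(dy),
\end{equation}
with $U_{s,s}(x,y)=\delta(x-y)$. For \eqref{endp}, take $\mu_N$ to be a point
mass. For \eqref{integrated}, take $\mu_N$ uniform on the lattice points of a
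large interval $[-K,K]$. The two sides of \eqref{integrated} then have
coordinates of the form $(2K+o(1))A_N$ and $2KA$.

Put $n:=N(t_N-s_N)$ and $\tau:=t-s$, and fix an integer $T$ with $n\le TN$ for all
$N$. We use the following notation.
\begin{itemize}
\item $S:=S(0)+R$, where $N^{-1/2}S(0)$ has law $\mu_N$ and is independent of $R$.
\item $B_N\in C[0,T]$ is the linear interpolation of
$B_N(u/N):=N^{-1/2}S(u\wedge n)$.
\item $B\in C[0,T]$ is a Brownian motion with drift $v$ and initial law $\mu$,
stopped at time $\tau$.
\item $F(\gamma):=f(\gamma(T),\gamma(0))$ for $\gamma\in C[0,T]$.
\item $h_S$ equals $\lambda$ at the sites $(Nt_N-u,S(u))$, $0\le u\le n$, and zero
elsewhere.
\end{itemize}
A prime denotes an independent copy of a path, or the corresponding function of
that copy. By \eqref{zn},
\begin{equation}\label{fk}
A_N=e^{-c_Nn/N}\,\bE\big[F(B_N)\,e^{\omega(h_S)}\big].
\end{equation}
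The moments of $A_N$ involve the \textbf{annealed weight} of one path and the
\textbf{collision counts} of two paths:
\begin{align*}
D_N&:=e^{\Lambda(h_S)-c_Nn/N},\\
\ell_k(a)&:=N^{-1/2}\,\#\{u:\ u,u+k\in[0,n],\ S'(u+k)-S(u)=a\}.
\end{align*}
For $g\in C_c(\R^2)$ let $g_N(i,x):=N^{-3/4}g(N^{-1}i,N^{-1/2}x)$, so that
$\omega(g_N)$ is the left side of \eqref{noise}.

\begin{prop}[Moment formulas]\label{moments}
Let $g\in C_c(\R^2)$.
\begin{enumerate}
\item $\Lambda(g_N)\to\frac12\sigma^2\|g\|_2^2$.
\item With an error $o(1)$ that is uniform over paths,
\[
\E\big[A_Ne^{\omega(g_N)}\big]=e^{\Lambda(g_N)}\,
\bE\Big[D_NF(B_N)\,e^{\sigma^2\int_0^\tau g(t-r,B_N(r))\,dr+o(1)}\Big].
\]
\item $\E A_N^2=\bE\big[D_ND_N'F(B_N)F(B_N')\,e^{I_N}\big]$, where
\[
I_N=\sum_{|k|,|a|\le M}\big(\ff(-k,a)+O(\lambda)\big)\,\ell_k(a).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $\|g_N\|_\infty=O(N^{-3/4})$ and $\|g_N\|_1=O(N^{3/4})$, so
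$\Delta(g_N)\to0$ by Lemma \ref{key}. Also
$\Var\omega(g_N)=\sum_w\ff(w)\sum_zg_N(z)g_N(z+w)$, and each inner sum is a
Riemann sum converging to $\|g\|_2^2$.

(2) Use \eqref{fk} and apply Corollary \ref{inter} to $h_S$ and $g_N$, with
$\delta=\lambda$. There are $O(N)$ sites near the path, so the error is
$O(\lambda^2\cdot N\cdot N^{-3/4})=O(\lambda)$. The covariance is
\[
\frac1N\sum_{u=0}^n\sum_{k,a}\ff(k,a)\,
g\Big(t_N-\frac{u-k}N,\frac{S(u)+a}{N^{1/2}}\Big)
=\sigma^2\int_0^\tau g(t-r,B_N(r))\,dr+o(1),
\]
because $g$ is uniformly continuous and the jumps are bounded.

(3) By \eqref{fk}, the formula holds with
$I_N:=\Lambda(h_S+h_{S'})-\Lambda(h_S)-\Lambda(h_{S'})$. Apply Corollary
\ref{inter} again. The covariance is $\sum_{k,a}\ff(-k,a)\ell_k(a)$. At most
$N^{1/2}\sum_{|k|,|a|\le M}\ell_k(a)$ sites of the second path are near the first.
Each contributes an error $O(\lambda^3)$, and $\lambda^3N^{1/2}=\lambda$.
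\end{proof}

We now turn to the continuum. The It\^o solution of \eqref{she} is given by its
Wiener chaos series, obtained by iterating the mild form of the equation; see
\cite{AKQ,Qua}. The heat kernel of $\frac12\partial_y^2+v\partial_y$ is the
transition density of Brownian motion with drift $v$. Integrating the series
against $f(x,y)\,dx\,\mu(dy)$ therefore gives, in $L^2$,
\begin{equation}\label{chaos}
A=\sum_{d\ge0}\sigma^d\int_{0<r_1<\dots<r_d<\tau}\int_{\R^d}
\psi_d(\vec r,\vec x)\prod_{i=1}^d\xi(t-dr_i,dx_i),
\end{equation}
where
$\psi_d(\vec r,\vec x)\,d\vec x:=\bE[F(B);\,B(r_1)\in dx_1,\dots,B(r_d)\in dx_d]$.
This is the only fact about \eqref{she} that we use.

Let $\rho_\e(x):=\e^{-1}(1-|x|/\e)_+$, and define a bounded continuous functional
of two paths by
\[
L_\e(\gamma,\gamma'):=\int_0^\tau\rho_\e(\gamma'(r)-\gamma(r))\,dr .
\]

\begin{lem}\label{cont}
For $g\in C_c(\R^2)$ and $\e>0$,
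\begin{gather}
\E\big[Ae^{\sigma\xi(g)}\big]=e^{\frac12\sigma^2\|g\|_2^2}\,
\bE\Big[F(B)\,e^{\sigma^2\int_0^\tau g(t-r,B(r))\,dr}\Big],\label{c1}\\
\bE\big[F(B)F(B')\,e^{\sigma^2L_\e(B,B')}\big]\le\E A^2.\label{c2}
\end{gather}
\end{lem}

\begin{proof}
Written as in \eqref{chaos}, the chaos kernels of
$e^{\sigma\xi(g)-\sigma^2\|g\|_2^2/2}$ are $\sigma^d\prod_ig(t-r_i,x_i)$. Pairing
them with those of $A$ gives the power series of the last exponential in
\eqref{c1}. Expanding the exponential in \eqref{c2} and using Young's inequality
in the space variables, we get
\[
\sum_{d\ge0}\sigma^{2d}\langle\psi_d,\rho_\e^{\otimes d}*\psi_d\rangle
\le\sum_{d\ge0}\sigma^{2d}\|\psi_d\|_2^2=\E A^2.\qedhere
\]
\end{proof}

\section{Limit theorem and exponential moment bounds for the walks}

We use the bounded differences inequality in the following form (see
\cite{McD}, or the proof of \cite[Theorem 6.2]{BLM}). Let $\Psi$ be a function of
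independent variables, and suppose that changing the $i$th variable changes $\Psi$
by at most $\beta_i$. Then, for all $p\in\R$,
\begin{equation}\label{bd}
\bE e^{p(\Psi-\bE\Psi)}\le e^{p^2\sum_i\beta_i^2/8},\qquad\text{and hence}\qquad
\Var\Psi\le\tfrac14\sum_i\beta_i^2 .
\end{equation}
We also use the inequality
\begin{equation}\label{exp}
|e^x-e^y|\le|x-y|\,(e^x+e^y).
\end{equation}

\begin{prop}[The annealed walk]\label{ann}
For every $p\ge1$ we have $\sup_N\bE D_N^p<\infty$. Moreover $\bE D_N\to1$, and
under the probability measure $\mathbf Q_N:=(D_N/\bE D_N)\,\bP$ the path $B_N$
converges in law to $B$ in $C[0,T]$.
\end{prop}

\begin{proof}
Note that $\Lambda(h_S)=\Lambda(h_{[0,n]})$ depends only on $X_1,\dots,X_n$.

\step{Step 1. The non-Gaussian correction concentrates.}
Let $\phi_u:=\sum_{k=1}^M\ff(-k,X_u+\dots+X_{u+k-1})$. Expanding the variance,
\begin{equation}\label{split}
\Lambda(h_{[0,n]})=N^{-1/2}\Big(\tfrac{n+1}2\,\ff(0,0)+\sum_{u=1}^n\phi_u+O(1)\Big)
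+\Delta(h_{[0,n]}).
\end{equation}
Changing one jump changes the bracket by $O(1)$. For $1\le i\le n$, Lemma
\ref{key} and additivity give
\[
\Delta(h_{[0,n]})=\Delta(h_{[0,i-1]})+\Delta(h_{[i+M,n]})+O(\lambda^3).
\]
Neither of the first two terms on the right depends on $X_i$. So changing one jump
changes $\Delta(h_{[0,n]})$ by $O(\lambda^3)$, and \eqref{bd} yields
$\Var\Delta(h_{[0,n]})\le CN\lambda^6\to0$.

Fix a step function $\alpha:[0,T]\to\R$, and define the centered variables
\[
G_N:=\Lambda(h_S)-\bE\Lambda(h_S),\qquad
\widetilde G_N:=N^{-1/2}\sum_{u=1}^n(\phi_u-\bE\phi_u),\qquad
Y_N:=N^{-1/2}\sum_{u=1}^n\alpha(u/N)X_u .
\]
By \eqref{split} and the variance bound, $\|G_N-\widetilde G_N\|_2\to0$. Changing
one jump changes each of the three variables by $O(N^{-1/2})$. By \eqref{bd}, each
of their exponential moments is bounded in $N$.

Lemma \ref{linear} gives $\bE D_N=e^{c(n)-c_Nn/N}\to1$. Also
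$D_N/\bE D_N=e^{G_N}/\bE e^{G_N}\le e^{G_N}$, by Jensen's inequality. This proves
the moment bound on $D_N$.

\step{Step 2. Identification of the drift.}
The expectation of $e^{Y_N}$ under $\mathbf Q_N$ is
$\bE e^{Y_N+G_N}/\bE e^{G_N}$. The numerator and denominator are at least $1$. By
Step 1 and \eqref{exp}, each changes by $o(1)$ if $G_N$ is replaced by
$\widetilde G_N$.

The sequences $\alpha(u/N)X_u+\phi_u-\bE\phi_u$ and $\phi_u-\bE\phi_u$ are
centered, bounded, and have range of dependence at most $M$. View each as a field
on $\Z^2$ vanishing off one axis, and apply Lemma \ref{key} with
$\delta=N^{-1/2}$. It shows that the log-Laplace transforms of
$Y_N+\widetilde G_N$ and $\widetilde G_N$ are half their variances, up to
$O(N^{-1/2})$. Therefore
\[
\log\bE_{\mathbf Q_N}e^{Y_N}=\tfrac12\Var Y_N+\Cov(Y_N,\widetilde G_N)+o(1)
\longrightarrow\int_0^\tau\big(\tfrac12\alpha(r)^2+v\,\alpha(r)\big)\,dr .
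\]
For the limit we used that $\Cov(X_i,\phi_u)=0$ unless $u\le i<u+M$, and that
$\sum_i\Cov(X_i,\phi_u)=v$ by \eqref{constants}.

Thus the joint Laplace transforms of the increments of $B_N$ under $\mathbf Q_N$
converge to those of $B$. Under $\mathbf Q_N$, the starting point $B_N(0)$ still
has law $\mu_N$ and is independent of the increments. Hence the
finite-dimensional distributions converge. Finally, $B_N$ is tight under $\bP$ by
Donsker's theorem. It is then tight under $\mathbf Q_N$, because
$\mathbf Q_N(E)\le C\,\bP(E)^{1/2}$ for every event $E$, by Cauchy--Schwarz.
\end{proof}

The next estimates are of a classical kind, and follow from Kac's method of
ordering the visiting times. All expectations are under the original law $\bP$.

\begin{lem}[Collision counts]\label{coll}
Fix $k\in\Z$ and $p>0$. Then, for all $a,b\in\Z$,
\[
\limsup_{N\to\infty}\,\sup_{x\in\Z}\,\bE e^{p\,\ell_k(x)}<\infty
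\qquad\text{and}\qquad
\|\ell_k(a)-\ell_k(b)\|_2\le C\big(N^{-1/2}|a-b|\big)^{1/4},
\]
with $C$ independent of $a$ and $b$.
\end{lem}

\begin{proof}
As $u$ increases, $S'(u+k)-S(u)$ performs a random walk $W(0),W(1),\dots$ with at
most $n$ steps. The steps are IID copies of $X_1'-X_1$ and are independent of
$W(0)$. By aperiodicity, their characteristic function satisfies
$|\bE e^{i\theta X_1}|^2\le e^{-c\theta^2}$ on $[-\pi,\pi]$ for some $c>0$. Using
Fourier inversion and $|e^{i\theta x}-e^{i\theta y}|\le2|\theta(x-y)|^{1/2}$, we
find that the $j$-step probabilities $q_j$ obey
\[
q_j(x)\le C(1+j)^{-1/2},\qquad |q_j(x)-q_j(y)|\le C|x-y|^{1/2}(1+j)^{-3/4}.
\]

Let $\beta>0$. Expand $\ell_k(x)^m$, order the $m$ visiting times, and apply the
Markov property. The gaps $j_1,\dots,j_m$ between these times sum to at most $TN$,
so we may insert the factor $e^{\beta T}\prod_ie^{-\beta j_i/N}\ge1$. This gives
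\[
\frac{\bE\,\ell_k(x)^m}{m!}
\le e^{\beta T}\Big(CN^{-1/2}\sum_{j\ge0}\frac{e^{-\beta j/N}}{(1+j)^{1/2}}\Big)^m
\le e^{\beta T}\Big(C'\big(N^{-1/2}+\beta^{-1/2}\big)\Big)^m .
\]
For $\beta$ and $N$ large, the last base is at most $1/(2p)$. Summing over $m$
proves the first claim.

For the second claim, let $\chi:=\ind_{\{a\}}-\ind_{\{b\}}$. By the Markov property
at the earlier of the two times,
\[
\bE\Big(\sum_u\chi(W(u))\Big)^2
\le2\sum_{u=0}^n\bE|\chi(W(u))|\;\sum_{j=0}^n\sup_x|q_j(a-x)-q_j(b-x)|
\le CN^{1/2}\cdot|a-b|^{1/2}N^{1/4}.
\]
Divide by $N$ and take square roots.
\end{proof}

\section{Proof of the main result}

\begin{prop}[Limits of the two moments]\label{lim}
For $A_N$ and $A$ as in \eqref{obs}, and every $g\in C_c(\R^2)$,
\[
\lim_{N\to\infty}\E\big[A_Ne^{\omega(g_N)}\big]=\E\big[Ae^{\sigma\xi(g)}\big]
\qquad\text{and}\qquad
\limsup_{N\to\infty}\E A_N^2\le\E A^2 .
\]
\end{prop}

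\begin{proof}
The functional $\gamma\mapsto F(\gamma)\exp(\sigma^2\int_0^\tau
g(t-r,\gamma(r))\,dr)$ is bounded and continuous. So the first claim follows from
Proposition \ref{moments}(1)--(2), Proposition \ref{ann} and \eqref{c1}.

For the second claim, fix $\e>0$ and write $L:=L_\e(B_N,B_N')$. Let
$(w_b)_{b\in\Z}$ be the probability vector proportional to $\rho_\e(N^{-1/2}b)$.
It is supported on $|b|\le\e N^{1/2}$. Since $\rho_\e$ is Lipschitz with integral
$1$ and the jumps are bounded, a Riemann sum approximation gives, for each fixed
$k$,
\[
L=\sum_bw_b\,\ell_k(b)+o(1)\qquad\text{uniformly over paths.}
\]
By Lemma \ref{coll} and Minkowski's inequality,
$\limsup_N\|\ell_k(a)-L\|_2\le C\e^{1/4}$ for $|k|,|a|\le M$. Recall the form of
$I_N$ from Proposition \ref{moments}(3), and that $\sum_{k,a}\ff(-k,a)=\sigma^2$.
We obtain
\[
\limsup_{N\to\infty}\|I_N-\sigma^2L\|_2\le C\e^{1/4},\qquad
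\limsup_{N\to\infty}\big\|e^{I_N}+e^{\sigma^2L}\big\|_4\le C,
\]
with $C$ independent of $\e$. The second bound comes from the exponential moments
in Lemma \ref{coll}, using H\"older's inequality for $I_N$ and Jensen's inequality
for $L$.

By Proposition \ref{ann}, $D_ND_N'$ is bounded in $L^4$. So \eqref{exp} and
H\"older's inequality let us replace $I_N$ by $\sigma^2L$ in Proposition
\ref{moments}(3):
\[
\limsup_{N\to\infty}\E A_N^2
\le\limsup_{N\to\infty}\bE\big[D_ND_N'F(B_N)F(B_N')\,e^{\sigma^2L_\e(B_N,B_N')}\big]
+C\e^{1/4}.
\]
Apply Proposition \ref{ann} to the two independent paths. The expectation on the
right converges to the left side of \eqref{c2}, which is at most $\E A^2$. Now let
$\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr}, \eqref{endp} and \eqref{noise}]
The map $g\mapsto\omega(g_N)$ is linear. Hence Proposition \ref{moments}(1) gives
convergence of joint Laplace transforms, and so \eqref{noise} holds jointly for
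any finite collection of test functions.

Let $(A_N,A)$ be as in \eqref{obs}, and let $\e>0$. The exponentials $e^{\xi(g)}$
with $g\in C_c(\R^2)$ span a dense subspace of the square-integrable functions of
$\xi$ (by \cite[Lemma 1.1.2]{Nua} and the density of $C_c$ in $L^2$). Thus there is
a finite sum
\[
P=\sum_i\beta_i\,e^{\sigma\xi(g^i)}\qquad\text{with}\qquad\E(A-P)^2\le\e .
\]
This is also true when $\sigma=0$, since $A$ is then constant. Put
$P_N:=\sum_i\beta_ie^{\omega(g^i_N)}$. Proposition \ref{moments}(1) gives
$\E P_N^2\to\E P^2$, and Proposition \ref{lim} gives $\E[A_NP_N]\to\E[AP]$ and
$\limsup_N\E A_N^2\le\E A^2$. Expanding the square,
\begin{equation}\label{close}
\limsup_{N\to\infty}\E(A_N-P_N)^2\le\E(A-P)^2\le\e .
\end{equation}

Now take finitely many pairs $(A_N^j,A^j)$ of the form \eqref{obs}, each with its
own times, test function and measures. Choose $(P_N^j,P^j)$ as above for each $j$.
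By \eqref{noise} and the continuous mapping theorem, $(P_N^j)_j$ converges in law
to $(P^j)_j$, jointly with any finite collection of the variables in
\eqref{noise}. Since $\e$ is arbitrary in \eqref{close}, the standard approximation
theorem \cite[Theorem 3.2]{Bil} gives the same joint convergence of $(A_N^j)_j$ to
$(A^j)_j$. As noted after \eqref{obs}, this includes \eqref{integrated} and
\eqref{endp}.
\end{proof}

\end{document}
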